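\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{$2$-factors with $k$ cycles in Hamiltonian graphs\\ of polylogarithmic minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
How large must the minimum degree of an $n$-vertex Hamiltonian graph be to force a $2$-factor with exactly $k$ cycles? Buci\'c, Jahn, Pokrovskiy and Sudakov proved that for fixed $k$ the answer is $o(n)$. Recently Espuny D\'iaz, Gir\~ao, Granet and Kronenberg lowered this to $n^{1-\eps}$ for a small $\eps>0$. We show that minimum degree $k(\log n)^{C}$ is enough, where $C$ is an absolute constant. Here $k$ may depend on $n$ in any way, and for every $k\ge2$ the bound is optimal up to the polylogarithmic factor. The same bound holds if, in place of a Hamilton cycle, the graph has a $2$-factor with at most $k$ cycles.
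\end{abstract}

\section{Introduction}

Dirac's theorem \cite{Dirac} says that a graph $G$ on $n\ge3$ vertices with minimum degree $\delta(G)\ge n/2$ has a Hamilton cycle. A \emph{$2$-factor} of $G$ is a collection of vertex-disjoint cycles covering all the vertices, so a Hamilton cycle is a $2$-factor with one cycle. Brandt, Chen, Faudree, Gould and Lesniak \cite{Brandt} showed that Dirac's condition also gives a $2$-factor with exactly $k$ cycles, provided that $n\ge4k$.

The bound $n/2$ is tight, but the usual extremal example has no $2$-factor at all. Faudree, Gould, Jacobson, Lesniak and Saito \cite{Faudree} conjectured that the constant $1/2$ can be lowered for graphs which are already known to be Hamiltonian, and they proved this for $k=2$. S\'ark\"ozy \cite{Sarkozy} settled the conjecture for all $k$, and DeBiasio, Ferrara and Morris \cite{DFM} obtained the bound $(2/5+\eps)n$. All three papers ask whether a linear bound is needed. Buci\'c, Jahn, Pokrovskiy and Sudakov \cite{BJPS} showed that it is not: for fixed $k$ and $\eps>0$ and large $n$, minimum degree $\eps n$ suffices. Their argument saves a power of $\log\log n$. The strongest result so far, due to Espuny D\'iaz, Gir\~ao, Granet and Kronenberg \cite{EGGK}, saves a small power of $n$. It also lets $k$ grow and weakens the assumption of Hamiltonicity.

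\begin{thm}[\cite{EGGK}]\label{thm:EGGK}
For every $0<\alpha\le1$ there is $\eps>0$ such that the following holds for large $n$ and all $k\le n^{1-\alpha}$. If an $n$-vertex graph $G$ with $\delta(G)\ge n^{1-\eps}$ has a $2$-factor with at most $k$ cycles, then it has a $2$-factor with exactly $k$ cycles.
\end{thm}

The known lower bounds do not grow with $n$. An example in \cite{BJPS} shows that, for $k\ge2$, minimum degree $k+1$ is not enough. We prove that this example is optimal up to a polylogarithmic factor.

\begin{thm}\label{thm:main}
There is $n_0$ such that the following holds for all $n\ge n_0$ and all $k\in\mathbb N$. Let $G$ be a graph on $n$ vertices with
\[\delta(G)\ge k(\log n)^{1000}.\]
If $G$ is Hamiltonian, or more generally if $G$ has a $2$-factor with at most $k$ cycles, then $G$ has a $2$-factor with exactly $k$ cycles.
\end{thm}

For fixed $k$ this replaces $n^{1-\eps}$ by a power of $\log n$. It also implies Theorem~\ref{thm:EGGK}, with any $\eps<\alpha$. We have not tried to optimise the exponent $1000$.

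\subsection{An overview of the proof}

The proofs in \cite{BJPS} and \cite{EGGK} change the number of cycles by switching along alternating cycles of bounded length. Our graph may have no short cycles, so we rebuild a large part of the $2$-factor at once. We look for a matching $M$, lying in a $2$-factor with at most $k$ cycles, whose endpoints span a (weighted) regular bipartite expander. Deleting $M$ leaves $|M|$ paths, and the expander lets us join them into any small number of cycles.

Most of the work goes into finding $M$, since the given $2$-factor need not contain such a matching. In Section~\ref{sec:family} we consider the family of all matchings which extend to a suitable $2$-factor, and show that in some part of $G$ this family is very large. The source of new $2$-factors is a lemma of Thomassen \cite{Thomassen}. The idea of applying it repeatedly, to add new edges while protecting old ones, comes from \cite{EGGK}.

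In Section~\ref{sec:mixer} we show that such a large family must have a member of the kind we want. First we find an expander from which a random set of edges belongs to the family with probability that is not too small. Then we show that a random set of edges fails to contain a suitable $M$ with much smaller probability. The first step uses the ``pinning'' argument for reducing correlations \cite{Montanari,RT}, and the second uses fingerprints in the spirit of Kleitman and Winston \cite{KW}.

In Section~\ref{sec:cycles} we join up the paths. What we need there is a directed, weighted relative of the recent theorems of Brada\v{c} and Janzer \cite{BJ} and M\"uyesser \cite{Muyesser} on Hamilton cycles in regular expanders. We prove it in full, but the scheme is not new. As in \cite{Muyesser}, most vertices are covered by perfect matchings between random sets, and the resulting paths are joined using gadgets from the sorting network method \cite{HMMP,DMMPS}. We embed the gadgets using random walks with prescribed ends, as in \cite{BFU}.

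\section{Preliminaries}

Throughout, $n$ is larger than a suitable absolute constant, logarithms are natural, and $L=\log n$. All matrices which we sample from are real and have at most $n$ rows and columns. We write $\|\cdot\|$ for the Euclidean norm and the operator norm, and $J$ for the all-ones matrix. For a matrix $P$ we let $P(X,Y)=\sum_{x\in X,y\in Y}P(x,y)$, omitting braces around singletons. Inequalities between matrices are entrywise.

A \emph{weighted graph} $\lambda$ on a set $V$ assigns a weight $\lambda(xy)\ge0$ to each pair of vertices, and its edges are the pairs of positive weight. We write $|\lambda|$ for the total weight, $\lambda(X,Y)=\sum_{x\in X,y\in Y}\lambda(xy)$, $\lambda(v)=\lambda(v,V)$ and $\vol(X)=\sum_{v\in X}\lambda(v)$. We call $\lambda$ a \emph{$\gamma$-expander} if $\lambda(v)>0$ for all $v$ and $\lambda(X,V\sm X)\ge\gamma\min\{\vol(X),\vol(V\sm X)\}$ for all $X\subseteq V$.

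\subsection{Standard tools}

We use Chernoff's bound in the following form. If $Y$ is a sum of independent random variables with values in $[0,b]$, $\EE Y\le\nu$ and $0<\eps\le1$, then
\begin{equation}\label{eq:chernoff}
\PP(|Y-\EE Y|\ge\eps\nu)\le2\exp(-\eps^2\nu/(3b)).
\end{equation}
This also holds, with $b=1$, if $Y$ is a Poisson variable. We further need the matrix Bernstein inequality \cite[Theorem 1.4]{Tropp}, Cheeger's inequality \cite{SJ}, and the flow theorem of Hoffman and Gale (see \cite[Chapter 11]{Schrijver}).

\begin{thm}\label{thm:bernstein}
Let $Y_i$ be independent random symmetric $m\times m$ matrices with $\EE Y_i=0$, $\|Y_i\|\le b$ and $\|\sum_i\EE Y_i^2\|\le v$. For $\eps>0$, the probability that $\sum_iY_i$ has an eigenvalue at least $\eps$ is at most $m\exp(-\eps^2/(2v+2b\eps/3))$.
\end{thm}

\begin{thm}\label{thm:cheeger}
If $\lambda$ is a $\gamma$-expander, then the second largest eigenvalue of the matrix with entries $\lambda(xy)/\sqrt{\lambda(x)\lambda(y)}$ is at most $1-\gamma^2/2$.
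\end{thm}

\begin{thm}\label{thm:flow}
Let the arcs of a digraph on $V$ have real bounds $c^-\le c^+$, and let $b:V\to\mathbb R$ have sum zero. Suppose that $\sum_{v\in X}b(v)\le c^+(X,V\sm X)-c^-(V\sm X,X)$ for all $X\subseteq V$. Then there is a function $f$ on the arcs with $c^-\le f\le c^+$ and $f(v,V)-f(V,v)=b(v)$ for all $v$.
\end{thm}

The last tool is Thomassen's lemma \cite{Thomassen}. We recall its proof, by Thomason's lollipop method \cite{Thomason}, in the case we need.

\begin{lem}\label{lem:thomassen}
Let $H$ be a cycle and let $X$ be a non-empty set of its vertices at pairwise distance at least $3$. Form $\Gamma$ from $H$ by adding, at each $H$-neighbour of $X$, one new edge to $X$. Then $\Gamma$ has a Hamilton cycle $H'\ne H$ which contains $H-X$.
\end{lem}

\begin{proof}
Fix an edge $x_0a_0$ of $H$ with $x_0\in X$, and consider the Hamilton paths of $\Gamma$ which start with $x_0a_0$ and contain $H-X$. Such a path alternates between the vertices of $X$ and the $|X|$ components of $H-X$. So it ends at an $H$-neighbour $a$ of $X$ whose two edges to $X$ are both unused. If $ax$ is one of these edges and $x\neq x_0$, then adding $ax$ and deleting the edge after $x$ gives another such path. This operation is reversible, so it defines a graph on our paths. A path has degree one in this graph if its end is adjacent to $x_0$, and degree two otherwise. The cycle $H$ gives one path of degree one. Hence there is a second one, and it closes up to $H'$.
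\end{proof}

\subsection{Doubly stochastic matrices}

The following notion plays the role of a regular expander.

\begin{defn}
A \emph{$(g,\kappa)$-mixer} is an $m\times m$ doubly stochastic matrix $P$ with all entries at most $\kappa$ and with $\|P-J/m\|\le1-g$.
\end{defn}

Note that $m\ge1/\kappa$, and that permuting the rows of a $(g,\kappa)$-mixer gives another one. Our first lemma corrects small errors in the row and column sums.

\begin{lem}\label{lem:round}
Let $0<g\le1$. Let $P$ be a non-negative $m\times m$ matrix with $\|P-J/m\|\le1-g$ whose row and column sums are all within $g/5$ of $1$. Then there is a doubly stochastic matrix $P'$ with $P/2\le P'\le3P/2$ and $\|P'-J/m\|\le1-g/3$.
\end{lem}

\begin{proof}
Suppose that $x,y\in\mathbb R^m$ satisfy $\sum x_u+\sum y_v=0$. Then $x^\top Jy\le0$, so $2x^\top Py\le(1-g)(\|x\|^2+\|y\|^2)$, and therefore
\begin{equation}\label{eq:dirichlet}
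\sum_{u,v}P(u,v)(x_u-y_v)^2\ge\tfrac45g\,(\|x\|^2+\|y\|^2).
\end{equation}
View $P$ as a weighted bipartite graph on $2m$ vertices. For a set $X$ of at most $m$ vertices, taking $(x,y)=1_X-|X|/(2m)$ shows that the edges leaving $X$ have weight at least $2g|X|/5$.

Direct all edges from rows to columns and put $c^\pm=\pm P/2$. At a row with sum $r$ let $b=1-r$, and at a column with sum $r$ let $b=r-1$. Then $b$ has sum zero and $|b|\le g/5$, so Theorem~\ref{thm:flow} applies. It gives $f$ such that $P'=P+f$ is doubly stochastic. If $x,y$ are unit vectors, each with sum zero, then \eqref{eq:dirichlet} gives $2-2x^\top P'y=\sum P'(u,v)(x_u-y_v)^2\ge4g/5$. This proves the bound on the norm.
\end{proof}

The second lemma controls the norm of a random submatrix; see \cite{FHMV,Muyesser} for other results of this type. It will matter that the chosen rows and the chosen columns may depend on each other. Given a square matrix $W$, call a non-negative vector $x$ \emph{$\eps$-faithful} for $W$ if
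\[\sum_ux_u(Wf)_u^2\le\|Wf\|^2+\eps\|f\|^2\quad\text{for all vectors }f,\]
and the same holds with $W^\top$ in place of $W$.

\begin{lem}\label{lem:sample}
Let $0<\eps,p\le1$. Let $W$ be a square matrix with $\|W\|\le1$ whose rows and columns have squared norm at most $\kappa$.
\begin{enumerate}
\item[(i)] If the coordinates of $x$ are independent, lie in $[0,1/p]$ and have mean at most $1$, then $x$ is $\eps$-faithful with probability at least $1-2n\exp(-\eps^2p/(3\kappa))$.
\item[(ii)] If $x$ and $y$ are $\eps$-faithful and have coordinates at most $1/p$, then the matrix with entries $\sqrt{x_uy_v}\,W(u,v)$ has squared norm at most $\|W\|^2+2\eps/p$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), let $r_u^\top$ be the rows of $W$, so that $\sum r_ur_u^\top=W^\top W$. Since $x_u$ has variance at most $1/p$, Theorem~\ref{thm:bernstein} applies to $Y_u=(x_u-\EE x_u)r_ur_u^\top$ with $b=v=\kappa/p$. This gives the inequality for $W$, and $W^\top$ is treated in the same way.

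For (ii), let $D_x$ and $D_y$ be the diagonal matrices with entries $\sqrt{x_u}$ and $\sqrt{y_v}$. Faithfulness of $y$ gives $\|WD_y\|^2=\|D_yW^\top\|^2\le\|W\|^2+\eps$. Faithfulness of $x$ then gives $\|D_xWD_yf\|^2\le\|WD_yf\|^2+\eps\|D_yf\|^2\le(\|W\|^2+\eps+\eps/p)\|f\|^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

For the whole section we fix an $n$-vertex graph $G$ with $\delta(G)\ge kL^{1000}$ and a $2$-factor $F$ of $G$ with at most $k$ cycles. We set $d=\lceil kL^{999}\rceil$.

\subsection{Constructing an auxiliary family of matchings}\label{sec:family}

We first choose a set $S$ of vertices, at pairwise distance at least $3$ in $F$, such that every vertex of $G$ has at least $d$ neighbours in $S$. To do so, mark each vertex independently with probability $1/5$, and let $S$ consist of the marked vertices with no other marked vertex within distance $2$ in $F$. Each vertex lies in $S$ with probability at least $1/13$. Every neighbourhood in $G$ contains at least $\delta(G)/9$ vertices at pairwise distance at least $5$ in $F$, and these lie in $S$ independently. By \eqref{eq:chernoff} and a union bound, a suitable $S$ exists.

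Suppose that $c$ cycles of $F$ meet $S$. Deleting $S$ breaks them into $|S|$ paths, each with at least two vertices. Let $A$ be the set of the $2|S|$ ends of these paths, and let $\tau$ be the perfect matching on $A$ which pairs the two ends of each path. Choose pairs $a_1b_1,\dots,a_cb_c\in\tau$, one from each of the $c$ cycles, and obtain $\tau^*$ from $\tau$ by replacing them with $b_1a_2,b_2a_3,\dots,b_ca_1$.

\begin{defn}
The \emph{auxiliary graph} $G^*$ has vertex set $A\cup S$. Its edges are those of $\tau^*$ and the edges of $G$ between $A$ and $S$. We let $\cM$ be the family of all matchings between $A$ and $S$ which lie in a Hamilton cycle of $G^*$.
\end{defn}

\begin{obs}\label{obs:aux}
The graph $G^*$ is Hamiltonian, and each of its Hamilton cycles contains $\tau^*$. Every member of $\cM$ lies in a $2$-factor of $G$ with at most $k$ cycles.
\end{obs}

\begin{proof}
The edges of $F$ at $S$ form a Hamilton cycle with $\tau^*$. Any Hamilton cycle $H$ of $G^*$ has $3|S|$ edges, exactly $2|S|$ of which meet $S$, so it contains $\tau^*$. Replacing $\tau^*$ by $\tau$ exchanges at most $c$ edges, and so turns $H$ into at most $c$ cycles. Now replace each edge of $\tau$ by its path and add the cycles of $F$ which miss $S$.
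\end{proof}

For each $a\in A$ fix a set $N(a)\subseteq S$ of exactly $d$ neighbours of $a$, and for $Q\subseteq A$ let $N(Q)=\bigcup_{a\in Q}N(a)$. For $R\subseteq A$ and $S'\subseteq S$ let $\Omega(R,S')=\{as:a\in R,\ s\in N(a)\cap S'\}$, a set of at most $|R|d$ edges. An edge $e\in\Omega(A,S)$ is \emph{usable} for $M\in\cM$ if $e\notin M$ and $M\cup\{e\}\in\cM$, and \emph{unusable} otherwise. Since $\cM$ is closed under taking subsets, an unusable edge stays unusable when $M$ grows.

\begin{lem}\label{lem:free}
For every $M\in\cM$ there is $a\in A$ with no unusable edge to $N(a)\sm V(M)$.
\end{lem}

\begin{proof}
Suppose that every $a\in A$ has an unusable edge $e_a$ to $X=S\sm V(M)$, and take a Hamilton cycle $H\supseteq M$ of $G^*$. Since $H\supseteq\tau^*$, each vertex of $A$ has exactly one $H$-neighbour in $S$, and the vertices of $S$ are at distance at least $3$ on $H$. If $a$ is an $H$-neighbour of $X$, then $a\notin V(M)$, so $M\cup\{e_a\}$ is a matching and hence $e_a\notin H$. Add these edges to $H$. Lemma~\ref{lem:thomassen} gives a Hamilton cycle which contains $H-X\supseteq M$ and one of the added edges. That edge is usable, a contradiction.
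\end{proof}

We now deduce that $\cM$ is very large somewhere. A sequence or multiset of edges is said to belong to a family of matchings if it has no repetitions and its set of elements is in the family.

\begin{lem}\label{lem:many}
There are non-empty sets $R\subseteq A$ and $S'\subseteq S$ and an integer $t\ge|S'|/L^3$ such that at least $(|R|d/L^3)^t$ sequences in $\Omega(R,S')^t$ belong to $\cM$.
\end{lem}

\begin{proof}
Suppose not. We will build a matching which contradicts Lemma~\ref{lem:free}.

\begin{claim*}
Let $M\in\cM$ and $S'\subseteq S$. By adding to $M$ at most $2|S'|/L^2$ edges of $\Omega(A,S')$ we can obtain $M'\in\cM$ for which every $a\in A$ has fewer than $2d/L^3$ usable edges to $S'$.
\end{claim*}

To see this, call $a$ \emph{active} if it has at least $2d/L^3$ usable edges to $S'$. Let $R$ be the set of active vertices, suppose that $R\ne\emptyset$, and let $t=\lceil|S'|/L^3\rceil$. Suppose that every extension of $M$ in $\cM$ by fewer than $t$ edges of $\Omega(R,S')$ leaves at least $|R|/2$ vertices active. Then we can add $t$ such edges one by one with at least $|R|d/L^3$ choices each time, contrary to our assumption. So adding at most $t-1\le|S'|/L^3$ edges halves the number of active vertices. Doing this at most $2L$ times proves the claim.

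Let $p=1/(10L)$. We maintain a matching $M\in\cM$ and a set $U\subseteq S$, starting with $M=\emptyset$ and $U=S$. Call $a\in A$ \emph{blocked} if it has an unusable edge to $N(a)\sm(V(M)\cup U)$. We will ensure that after $j$ rounds
\begin{equation}\label{eq:invariant}
|U|\le2^{-j}n,\quad\text{and}\quad|N(a)\cap U|\ge(1-3pj)d\ \text{ for every unblocked }a.
\end{equation}
After at most $2L$ rounds $U$ is empty while $1-3pj\ge0.4$. Then every $a\in A$ is blocked, which is the desired contradiction.

To perform a round, first choose $S'\subseteq U$ such that
\begin{enumerate}
\item[(a)] $|N(a)\cap S'|\le2pd$ for all $a\in A$;
\item[(b)] $|N(Q)\cap S'|\ge p|N(Q)\cap U|/2$ for all $Q\subseteq A$ with $|N(Q)\cap U|\ge pd|Q|$.
\end{enumerate}
Keeping each vertex of $U$ independently with probability $p$ works, since by \eqref{eq:chernoff} the probability of failure is at most $2ne^{-pd/3}+\sum_{q\ge1}2n^qe^{-p^2dq/12}<1$. Let $M'$ be given by the claim. Let $A'$ be the set of vertices of $A$ which were unblocked at the start of the round and which have, for $M'$, no unusable edge to $S'\sm V(M')$. Take a maximal $Q\subseteq A'$, possibly empty, for which $Y=N(Q)\cap U$ has size at least $pd|Q|$. We replace $M$ by $M'$ and $U$ by $U'=Y\sm S'$.

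Every vertex of $A\sm A'$ is now blocked. By the maximality of $Q$ and by (a), each $a\in A'$ satisfies $|N(a)\cap(U\sm U')|\le pd+2pd$. Moreover, each $a\in A'$ satisfies $|(N(a)\cap S')\sm V(M')|<2d/L^3$. The set $U$ is disjoint from $V(M)$ at the start of every round, so $|S'\cap V(M')|\le2|U|/L^2$. Hence (b) gives
\[\frac{p|Y|}2\le|Y\cap S'|\le\frac{2|U|}{L^2}+|Q|\frac{2d}{L^3}\le\frac{2|U|}{L^2}+\frac{20|Y|}{L^2}.\]
It follows that $|U'|\le|Y|\le80|U|/L\le|U|/2$, so \eqref{eq:invariant} is maintained.
\end{proof}

When we later delete a matching from a $2$-factor, we will want each resulting path to run from $S$ to $A$. So we pass to the following family, which is also closed under taking subsets.

\begin{defn}
Let $\cF$ be the family of matchings $M$ between $A$ and $S$ with the following property: $M$ lies in a $2$-factor of $G$ with at most $k$ cycles, and these cycles can be oriented cyclically so that every edge of $M$ points from $A$ to $S$.
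\end{defn}

\begin{obs}\label{obs:many}
There are non-empty sets $R\subseteq A$ and $S'\subseteq S$ with $|S'|\ge d/L^3$, and an integer $t'\ge|S'|/(2L^3)$, such that at least $(|R|d/L^7)^{t'}$ sequences in $\Omega(R,S')^{t'}$ belong to $\cF$.
\end{obs}

\begin{proof}
Take $R,S',t$ from Lemma~\ref{lem:many} and let $t'=\lceil t/2\rceil$. Since $|\Omega(R,S')|\le|R||S'|$, we have $|S'|\ge d/L^3$. By Observation~\ref{obs:aux}, and since we may reverse all the cycles, each sequence counted in the lemma has a subsequence of length $t'$ in $\cF$. Each subsequence arises at most $2^t(|R|d)^{t-t'}$ times, and $(2L^3)^t\le L^{7t'}$.
\end{proof}

\subsection{Finding a mixer}\label{sec:mixer}

For an edge $e$ between $A$ and $S$, denote its ends by $a_e\in A$ and $s_e\in S$. The goal of this subsection is the following lemma.

\begin{lem}\label{lem:mixer}
There are a non-empty $M\in\cF$ and an $(L^{-34},L^{131}/d)$-mixer $P$, with rows and columns indexed by $M$, such that $a_es_f\in E(G)$ whenever $P(e,f)>0$.
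\end{lem}

In this subsection we set
\[\gamma=\frac1{100L},\qquad\beta=L^{-2},\qquad\xi=\frac{L^{100}}d\le L^{-899}.\]

\subsubsection{Passing to a random matching}

Given a weighted graph $\lambda$ whose edges lie in $\Omega(A,S)$, let $\Pi_\lambda$ be the random multiset in which the multiplicities of the edges $e$ are independent Poisson variables with means $\lambda(e)$. Define
\[\cost(\lambda)=-\log\PP(\Pi_\lambda\in\cF)\ge0.\]
The multiset $\Pi_{\lambda+\lambda'}$ is the union of independent copies of $\Pi_\lambda$ and $\Pi_{\lambda'}$, and $\cF$ is closed under taking subsets. Therefore
\begin{equation}\label{eq:super}
\cost(\lambda+\lambda')\ge\cost(\lambda)+\cost(\lambda').
\end{equation}

\begin{lem}\label{lem:model}
There is a $\gamma$-expander $\lambda$ on a non-empty subset of $A\cup S$, with edges in $\Omega(A,S)$, such that $\cost(\lambda)\le16|\lambda|/L^5$ and $\lambda(as)\le\xi\lambda(a)\lambda(s)$ for every edge $as$.
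\end{lem}

\begin{proof}
Take $R,S',t'$ from Observation~\ref{obs:many}. Let $q=\lceil L^6\rceil$ and $u=\lfloor t'/(2q)\rfloor$, so that $n\ge u\ge|S'|/L^{10}\ge d/L^{13}$. Choose $(X_1,\dots,X_{t'})$ uniformly among the sequences in $\Omega(R,S')^{t'}$ which belong to $\cF$. Writing $\HH$ for entropy, put
\[D_j=\log(|R|d)-\HH(X_j\mid X_1,\dots,X_{j-1}).\]
The sequence is exchangeable, so $0\le D_1\le\dots\le D_{t'}$. The chain rule gives $\sum_jD_j\le7t'\log L$, and so $D_{qu}\le14\log L$. Hence for some $j\in\{0,u,\dots,(q-1)u\}$ we have $D_{j+u}-D_{j+1}\le(14\log L)/q\le L^{-5}$.

Given $X_1,\dots,X_j$, let $\nu$ be the conditional law of $(X_{j+1},\dots,X_{j+u})$ and let $\mu$ be the common conditional law of its coordinates. The quantities $u\HH(\mu)-\HH(\nu)$ and $\log(|R|d)-\HH(\mu)$ are non-negative. Their means are $\sum_{i=1}^u(D_{j+i}-D_{j+1})\le u/L^5$ and $D_{j+1}\le14\log L$. By Markov's inequality we can fix $X_1,\dots,X_j$ so that
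\begin{equation}\label{eq:pin}
u\HH(\mu)-\HH(\nu)\le3u/L^5\qquad\text{and}\qquad\sum_e\mu(e)\log\big(\mu(e)|R|d\big)\le42\log L.
\end{equation}
Every sequence in the support of $\nu$ belongs to $\cF$. By Jensen's inequality, the product measure $\mu^{\otimes u}$ gives this support mass at least $\exp(\HH(\nu)-u\HH(\mu))$. The multiset $\Pi_{u\mu}$ has exactly $u$ elements with probability at least $1/(3\sqrt u)\ge1/n$, and in that case it is distributed as $u$ independent samples from $\mu$. Thus
\[\cost(u\mu)\le3u/L^5+L\le4u/L^5.\]

Since $z\log z\ge-1$ for $z>0$, the negative terms of the sum in \eqref{eq:pin} add up to at least $-1$. So the edges with $\mu(e)>L^{85}/(|R|d)$ have total $\mu$-mass at most $(42\log L+1)/(85\log L)\le1/2$. Deleting them from $u\mu$ leaves a weighted graph $\lambda_0$ with $u/2\le|\lambda_0|\le u$.

It remains to decompose $\lambda_0$ into expanders. Let $\omega(a)=\lambda_0(a)+u/|R|$ for $a\in R$, and $\omega(s)=\lambda_0(s)+u/|S'|$ for $s\in S'$. These vertex weights are at least $u/n$ and add up to at most $4u$. Start with the trivial partition of $R\cup S'$ and apply the following operations for as long as possible.
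\begin{enumerate}
\item Split a part into $X$ and $X'$, where $\omega(X)\le\omega(X')$ and $\lambda_0(X,X')<\gamma\omega(X)$.
\item From a part $X$ with $|X|\ge2$, split off a vertex $v$ with $\lambda_0(v,X)<\gamma\omega(v)$.
\end{enumerate}
A vertex is on the lighter side of the first operation at most $\log_2(4n)$ times, and is split off by the second at most once. So the edges between different final parts have weight at most $2L\cdot\gamma\cdot4u\le u/4$. Let $\lambda_1,\lambda_2,\dots$ be the restrictions of $\lambda_0$ to the final parts with at least two vertices. Then $\sum_{i\ge1}|\lambda_i|\ge u/4$, while $\sum_{i\ge1}\cost(\lambda_i)\le4u/L^5$ by \eqref{eq:super}. So one of them, say $\lambda$, has $\cost(\lambda)\le16|\lambda|/L^5$.

Neither operation applies to this part. Hence $\gamma\omega(v)\le\lambda(v)\le\omega(v)$ for all of its vertices, and $\lambda$ is a $\gamma$-expander. Finally,
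\[\lambda(as)\le\frac{uL^{85}}{|R|d}\le\frac{L^{85}|S'|}{ud}\,\omega(a)\omega(s)\le\frac{L^{95}}{\gamma^2d}\,\lambda(a)\lambda(s)\le\xi\lambda(a)\lambda(s).\qedhere\]
\end{proof}

\subsubsection{Pruning the matching}

By Lemma~\ref{lem:model}, any property which $\Pi_\lambda$ has with probability greater than $1-\exp(-16|\lambda|/L^5)$ is shared by some member of $\cF$. This only gives information about large sets. We deal with small sets by deleting a few edges of the matching.

\begin{lem}\label{lem:prune}
There are $I\in\cF$ with $|I|\ge1/(2\xi)$ and a matrix $B$ indexed by $I$, with entries in $[0,\xi]$, such that $a_es_f\in E(G)$ whenever $B(e,f)>0$, and
\begin{enumerate}
\item[(i)] every row and column sum of $B$ is at most $4/\beta$;
\item[(ii)] $B(U,I\sm U)\ge\beta^3\min\{|U|,|I\sm U|\}$ for all $U\subseteq I$;
\item[(iii)] $B(X,I\sm Y)+B(I\sm X,Y)\ge\beta^3(|X|+|Y|)/2$ for all $X,Y\subseteq I$ with $|X|+|Y|\le|I|$.
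\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda$ be given by Lemma~\ref{lem:model}, let $V$ be its vertex set and let $t=|\lambda|$, so that $\vol(V)=2t$. For $x,y\in V$ put $K(x,y)=\lambda(xy)/(\lambda(x)\lambda(y))\le\xi$. Summing $\lambda(as)\le\xi\lambda(a)\lambda(s)$ over $s\in S\cap V$ shows that $t\ge1/\xi$.

\medskip\noindent\emph{Choosing a matching.}
Let $\rho=L^{-6}$. Call $Z\subseteq V$ \emph{simple} if $Z=\{v:K(v,Q)\le2\rho\theta\}$ for some $\theta\in\{\beta^2,1/\beta\}$ and some $Q\subseteq V$ with $|Q|\le10\rho t$. Write $Z^+=\{v:\lambda(v,Z)\ge\beta\lambda(v)\}$. A \emph{test} is a set of edges of $\lambda$ such that, for some simple $Z$, membership of an edge $e$ depends only on which of $Z,Z^+$ contain $a_e$ and which contain $s_e$. There are at most $2^{17}(n+1)^{10\rho t}\le\exp(12t/L^5)$ tests. By \eqref{eq:chernoff}, the probability that the number of elements of $\Pi_\lambda$ in some test differs from the weight of that test by more than $\beta t$ is at most
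\[2\exp\big(12t/L^5-t/(3L^4)\big)<\exp(-16t/L^5)\le\PP(\Pi_\lambda\in\cF).\]
So there is $M\in\cF$, consisting of edges of $\lambda$, such that
\begin{equation}\label{eq:tests}
\Big||M\cap\mathcal T|-\sum_{e\in\mathcal T}\lambda(e)\Big|\le\beta t\quad\text{for every test }\mathcal T.
\end{equation}
In particular $(1-\beta)t\le|M|\le(1+\beta)t$.

For $I\subseteq M$ and $v\in V$ let $\phi_I(v)=K(v,V(I))$. For every $Z\subseteq V$ we have
\begin{equation}\label{eq:identity}
\sum_{v\in Z}\lambda(v)\phi_I(v)=\sum_{x\in V(I)}\frac{\lambda(x,Z)}{\lambda(x)}.
\end{equation}
Moreover, for every $I\subseteq M$ and $\theta\in\{\beta^2,1/\beta\}$ there is a simple set $Z$ with
\begin{equation}\label{eq:fingerprint}
\{v:\phi_I(v)\le\theta\}\subseteq Z\subseteq\{v:\phi_I(v)\le4\theta\}.
\end{equation}
Indeed, form $Q$ by keeping each vertex of $V(I)$ independently with probability $\rho$. Since $|V(I)|\le4t$, we have $|Q|\le10\rho t$ with probability at least $0.6$. Also $K(v,Q)$ has mean $\rho\phi_I(v)$, so by \eqref{eq:chernoff} a given vertex violates \eqref{eq:fingerprint} with probability at most $2\exp(-\rho\theta/(3\xi))\le n^{-2}$.

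\medskip\noindent\emph{Large sets.}
For $e,f\in M$ let $B(e,f)=K(a_e,s_f)$. Then $B(e,I)=\phi_I(a_e)$ and $B(I,e)=\phi_I(s_e)$. Say that $e\in M$ is \emph{attached} to $I$ if both of these numbers exceed $\beta^2$.

\begin{claim*}
Let $I\subseteq M$. All but at most $11\beta t$ edges of $I$ are attached to $I$. If $h$ is the number of edges of $M\sm I$ which are attached to $I$, then $\gamma\min\{|I|,|M\sm I|\}\le2h+23\beta t$.
\end{claim*}

To prove this, take $Z$ from \eqref{eq:fingerprint} with $\theta=\beta^2$ and let $Z^*=Z\cup Z^+$. Every edge of $M$ which misses $Z$ is attached to $I$. The left side of \eqref{eq:identity} is at most $8\beta^2t$, so at most $8\beta t$ edges of $I$ meet $Z^+$. Let $\mathcal T_1$ be the set of edges with one end in $Z$ and the other end outside $Z^+$. Its weight is at most $\sum_{v\notin Z^+}\lambda(v,Z)\le2\beta t$, so $|M\cap\mathcal T_1|\le3\beta t$ by \eqref{eq:tests}. An edge which meets $Z^*$ either meets $Z^+$ or lies in $\mathcal T_1$. Thus at most $11\beta t$ edges of $I$ meet $Z^*$, which gives the first statement.

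Let $\mathcal T_2$ be the set of edges which meet $Z^+$ and miss $Z$. Then $|M\cap\mathcal T_2|\le h+8\beta t$, so $\mathcal T_2$ has weight at most $h+9\beta t$. Every edge leaving $Z^*$ lies in $\mathcal T_1\cup\mathcal T_2$, so $\lambda(Z^*,V\sm Z^*)\le h+11\beta t$. At least $|M\sm I|-h$ edges of $M$ meet $Z^*$, and at least $|I|-11\beta t$ edges of $M$ miss it. By \eqref{eq:tests}, both $Z^*$ and its complement have volume at least $\min\{|I|,|M\sm I|\}-h-12\beta t$. Since $\lambda$ is a $\gamma$-expander, the second statement follows.

\medskip\noindent\emph{Small sets.}
Take $Z$ from \eqref{eq:fingerprint} with $I=M$ and $\theta=1/\beta$. By \eqref{eq:identity} we have $\sum_{v\in V}\lambda(v)\phi_M(v)=2|M|\le4t$, so $\vol(V\sm Z)\le4\beta t$. Let $I_0$ be the set of edges of $M$ inside $Z$. Then $|M\sm I_0|\le5\beta t$ by \eqref{eq:tests}, and the restriction of $B$ to any subset of $I_0$ satisfies (i).

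Start with $I=I_0$. As long as there is a non-empty $U\subseteq I$ with
\begin{equation}\label{eq:sparse}
|U|\le0.9|I|\qquad\text{and}\qquad\sum_{e\in U}\min\{B(e,I\sm U),B(I\sm U,e)\}\le\beta^3|U|,
\end{equation}
remove $U$ from $I$. At all times $\sum_{e\in I_0\sm I}\min\{B(e,I),B(I,e)\}\le2\beta^3t$, so at most $2\beta t+5\beta t$ edges of $M\sm I$ are attached to $I$. By the claim, $\min\{|I|,|M\sm I|\}\le37\beta t/\gamma\le t/100$ at all times. If $|M\sm I|\le t/100$ before a step, then $|I|\ge0.09t$ after it, and so $|M\sm I|\le t/100$ still holds. Hence the process ends with $|I|\ge0.98t\ge1/(2\xi)$. We restrict $B$ to this set $I\in\cF$.

No non-empty subset of $I$ satisfies \eqref{eq:sparse}. Applying this to the smaller of $U$ and $I\sm U$ gives (ii). For (iii), let $U=X\cup Y$. If $|U|\le0.9|I|$, then the left side of (iii) is at least the sum in \eqref{eq:sparse}, which is at least $\beta^3|U|\ge\beta^3(|X|+|Y|)/2$. Otherwise $|X\triangle Y|=2|U|-|X|-|Y|\ge0.8|I|$, so one of $X\sm Y$ and $Y\sm X$, call it $I'$, has size at least $0.4|I|$. The left side of (iii) is then at least $B(I',I')$. By the first part of the claim, this is at least $\beta^2(|I'|-11\beta t)\ge\beta^3|I|$.
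\end{proof}

\subsubsection{Making the weights regular}

We now use (ii) to give the two ends of each edge of $I$ the same weighted degree. Sampling edges in proportion to this degree then makes all the degrees nearly equal.

\begin{proof}[Proof of Lemma~\ref{lem:mixer}]
Take $I$ and $B$ from Lemma~\ref{lem:prune}. By (i) and (ii), $B(I\sm U,U)\le4\beta^{-4}B(U,I\sm U)$ for all $U\subseteq I$. So Theorem~\ref{thm:flow}, with $b=0$, gives a matrix $C$ with $B\le C\le4\beta^{-4}B$ and $C(e,I)=C(I,e)$ for all $e$. Denote this common value by $\pi_e$ and let $|\pi|=\sum_e\pi_e$. By (i) and (ii) again, $\beta^3\le\pi_e\le16\beta^{-5}$.

By (iii), the weighted bipartite graph with biadjacency matrix $C$ is a $(\beta^8/32)$-expander. The matrix $\widehat C(e,f)=C(e,f)/\sqrt{\pi_e\pi_f}$ has largest singular value $1$, with left and right singular vector $(\sqrt{\pi_e})_{e\in I}$. By Theorem~\ref{thm:cheeger}, its second singular value is at most $1-g_0$, where $g_0=\beta^{16}/2048$. So the matrix
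\[W(e,f)=\widehat C(e,f)-\sqrt{\pi_e\pi_f}/|\pi|\]
has norm at most $1-g_0$. Its rows and columns are orthogonal projections of those of $\widehat C$, so their squared norms are at most $\beta^{-3}\max C(e,f)\le4\xi\beta^{-7}$.

Let $\alpha=\beta^5/16$, and form $M\subseteq I$ by keeping each $e$ independently with probability $\alpha\pi_e\in[\beta^8/16,1]$. Let $x_e=1_{e\in M}/(\alpha\pi_e)$, $m=|M|$ and $m_0=\EE m=\alpha|\pi|\ge\beta^8/(32\xi)$. For $e,f\in I$ put
\[P_0(e,f)=\frac{C(e,f)}{\alpha\pi_e\pi_f}\le64\xi\beta^{-15}.\]
For every $e\in I$, both $P_0(e,M)$ and $P_0(M,e)$ have mean $1$. We choose $M$ so that all these sums, and also $m/m_0$, are within $\beta^{17}$ of $1$, and so that $x$ is $\beta^{25}$-faithful for $W$. This is possible because, by \eqref{eq:chernoff} and Lemma~\ref{lem:sample}(i), the probability of failure is at most $8n\exp(-\beta^{66}/\xi)<1$.

Restrict $P_0$ to $M\times M$. For $e,f\in M$ we have $\sqrt{x_ex_f}\,W(e,f)=P_0(e,f)-1/m_0$. So Lemma~\ref{lem:sample}(ii), with $y=x$, gives
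\[\|P_0-J/m\|\le\sqrt{(1-g_0)^2+32\beta^{17}}+\beta^{17}\le1-g_0/2.\]
Lemma~\ref{lem:round} now yields a $(g_0/6,\,96\xi\beta^{-15})$-mixer $P$ with the same support as $P_0$. Since $g_0/6\ge L^{-34}$ and $96\xi\beta^{-15}\le L^{131}/d$, we are done.
\end{proof}

\subsection{Controlling the number of cycles}\label{sec:cycles}

In this subsection we set
\[g=L^{-34},\qquad T=\lceil2L/g\rceil,\qquad\kappa=T^{-21}/k,\]
and $P$ is a $(g,\kappa)$-mixer indexed by a set $V$ of size $m\le n$. Let $D$ be the digraph on $V$ with an arc $u\to v$ whenever $P(u,v)>0$.

\begin{lem}\label{lem:cycles}
For every $1\le k'\le k$, the vertices of $D$ can be covered by exactly $k'$ vertex-disjoint directed cycles, each of length at least $3$.
\end{lem}

\subsubsection{Connecting pairs of vertices}

Call $Z\subseteq V$ \emph{$\eta$-thin} if $P(v,Z)\le\eta$ and $P(Z,v)\le\eta$ for all $v\in V$. Summing over $v$ shows that then $|Z|\le\eta m$.

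\begin{obs}\label{obs:products}
Let $Q$ be a product of one or more matrices, each equal to $P$ or $P^\top$. Then $Q$ is doubly stochastic and its entries are at most $\kappa$. If $Z$ is $\eta$-thin, then $Q(v,Z),Q(Z,v)\le\eta$ for all $v$. If there are at least $T$ factors, then all entries of $Q$ lie between $1/(2m)$ and $3/(2m)$.
\end{obs}

\begin{proof}
Multiplying by a doubly stochastic matrix takes averages, which gives the first two statements. The last one holds since $\|Q-J/m\|\le(1-g)^T\le n^{-2}$.
\end{proof}

A \emph{pattern} of length $\ell$ is a sequence $(Q_1,\dots,Q_\ell)$ of matrices from $\{P,P^\top\}$. A walk $z_0\dots z_\ell$ \emph{follows} it if $Q_j(z_{j-1},z_j)>0$ for all $j$. In other words, the pattern says which arcs of $D$ are traversed forwards and which backwards.

\begin{lem}\label{lem:connect}
Let $Z$ be $\eta$-thin, where $T^{-5}\le\eta\le T^{-3}$. Let $(x_i,y_i)$ be pairs of vertices of $Z$ such that the $x_i$ are distinct and the $y_i$ are distinct ($x_i=y_i$ is allowed). Assign to each pair a pattern of length $4T$ or $4T+1$, using at most two different patterns in total. Then there are walks from $x_i$ to $y_i$ following these patterns, whose interior vertices are all distinct and outside $Z$, such that the union of $Z$ and the walks is $300T\eta$-thin.
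\end{lem}

\begin{proof}
We choose the walks one at a time. Let $Z'$ be the union of $Z$ and the walks chosen so far, and stop if $Z'$ is no longer $300T\eta$-thin. Suppose that the next pair is $(x,y)$, with pattern $(Q_1,\dots,Q_\ell)$, and write $Q_{i,j}=Q_{i+1}\cdots Q_j$. Pick a walk $x=z_0,\dots,z_\ell=y$ with probability proportional to $\prod_jQ_j(z_{j-1},z_j)$. For $0<j<\ell$, one of $Q_{0,j}$ and $Q_{j,\ell}$ has at least $T$ factors. So Observation~\ref{obs:products} gives
\begin{equation}\label{eq:bridge}
\PP(z_j=v)=\frac{Q_{0,j}(x,v)Q_{j,\ell}(v,y)}{Q_{0,\ell}(x,y)}\le3\big(Q_{0,j}(x,v)+Q_{j,\ell}(v,y)\big).
\end{equation}
Hence some interior vertex lies in $Z'$ with probability at most $4T\cdot6\cdot300T\eta\le1/4$. For $0<i<j<\ell$ we have
\[\PP(z_i=z_j)=\sum_v\frac{Q_{0,i}(x,v)Q_{i,j}(v,v)Q_{j,\ell}(v,y)}{Q_{0,\ell}(x,y)}\le3\kappa.\]
Indeed, one of the three factors in the numerator is at most $3/(2m)$ for all $v$. Of the other two, one sums to $1$ over $v$ and the remaining one is at most $\kappa$. So two interior vertices coincide with probability at most $24T^2\kappa\le1/4$. We choose our walk conditioned on neither of these events occurring, which at most doubles the bound \eqref{eq:bridge}.

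Fix $v\in V$. The new walk increases $P(v,Z')$ by at most $b=4T\kappa$. Given the earlier walks, the expected increase is at most
\[6\sum_{0<j<\ell}\big((Q_{0,j}P^\top)(x,v)+(PQ_{j,\ell})(v,y)\big).\]
The $x_i$ are distinct vertices of the $\eta$-thin set $Z$, and so are the $y_i$. Hence these bounds, summed over all the pairs, total at most $\nu=2\cdot6\cdot4T\cdot2\eta=96T\eta$. Let $Y$ be the total increase of $P(v,Z')$. Since $e^z\le1+2z$ on $[0,1]$, we get $\EE e^{Y/b}\le e^{2\nu/b}$, and so $\PP(Y\ge3\nu)\le e^{-\nu/b}\le n^{-2}$. The same argument applies to $P(Z',v)$. As $\eta+3\nu\le300T\eta$, with positive probability $Z'$ stays $300T\eta$-thin throughout.
\end{proof}

\subsubsection{Covering and merging}

\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
Let $w=\lfloor m/T^5\rfloor$ and $q=w/((1-T^{-2})m)$. Since $m\ge1/\kappa$, we have $w\ge k$ and $T^{-5}/2\le q\le2T^{-5}$. The matrix $W=P-J/m$ has rows and columns of squared norm at most $\kappa$. Call a set $X\subseteq V$ of size $w$ \emph{good} if $1_X/q$ is $T^{-7}$-faithful for $W$ and, for all $v\in V$, both $P(v,X)/q$ and $P(X,v)/q$ are within $3T^{-2}$ of $1$. We need two facts about good sets.

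First, if $Z$ is $T^{-2}$-thin, then a uniformly random $w$-subset of $V\sm Z$ is good with probability at least $1-n^{-2}$. To see this, form $X$ by keeping each vertex of $V\sm Z$ independently with probability $w/|V\sm Z|$, which lies between $(1-T^{-2})q$ and $q$. The means of $P(v,X)$ and $P(X,v)$ lie between $(1-2T^{-2})q$ and $q$. By \eqref{eq:chernoff} and Lemma~\ref{lem:sample}(i), the conditions other than the size fail with probability at most $6n\exp(-T^2/6)\le n^{-4}$. Now condition on $|X|=w$. This is the most likely size, so it has probability at least $1/(n+1)$.

Second, if $X$ and $Y$ are disjoint good sets, then $D$ has a perfect matching directed from $X$ to $Y$. To see this, let $P_{XY}$ be the restriction of $P$ to $X\times Y$. Lemma~\ref{lem:sample}(ii) gives $\|P_{XY}/q-J/(mq)\|^2\le(1-g)^2+4T^{-2}$, and hence $\|P_{XY}/q-J/w\|\le1-g+3/T\le1-g/2$. By Lemma~\ref{lem:round}, some doubly stochastic matrix has the same support as $P_{XY}$. By Birkhoff's theorem, this support contains a perfect matching.

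\medskip\noindent\emph{Building switches.}
By the first fact with $Z=\emptyset$, there are four disjoint good sets $V^-=\{v_1^-,\dots,v_w^-\}$, $V^+=\{v_1^+,\dots,v_w^+\}$, $U_1$ and $U_2$. Their union is $10T^{-5}$-thin. Apply Lemma~\ref{lem:connect} to this union and the pairs $(v,v)$ with $v\in U_1$, using the pattern $(P,P^\top,\dots,P,P^\top)$ of length $4T$. We obtain $w$ disjoint cycles whose arcs alternate in direction. Label the $i$-th cycle so that its arcs are
\[x^i_j\to y^i_j\quad\text{and}\quad x^i_j\to y^i_{j+1}\qquad(1\le j\le2T),\]
where lower indices are taken modulo $2T$ and upper indices modulo $w$. The vertices used so far form a $3000T^{-4}$-thin set. Apply Lemma~\ref{lem:connect} to this set, to find directed paths
\begin{itemize}
\item from $y^i_j$ to $x^i_{j+1}$, for all $i$ and all $2\le j\le2T-1$;
\item from $v^-_i$ to $x^i_1$, from $y^i_1$ to $x^{i+1}_2$, and from $y^{i+1}_{2T}$ to $v^+_i$, for all $i$;
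\end{itemize}
together with a directed cycle through each of $k'-1$ vertices of $U_2$. Let $Z$ be the set of vertices on these directed paths and cycles. It contains $V^-$, $V^+$ and all the alternating cycles, and it is $T^{-2}$-thin. We prescribe length $4T+1$ for a suitable number (less than $w$) of the paths and length $4T$ for everything else, so that $w$ divides $m-|Z|$. We set the $k'-1$ directed cycles aside, and it remains to cover the other vertices by one cycle.

The $i$-th alternating cycle, together with its paths of the first kind, is the \emph{$i$-th switch}. Its vertices can be covered by two disjoint directed paths in two ways. In the \emph{first state} we use the arcs $x^i_j\to y^i_j$, and get paths from $x^i_1$ to $y^i_1$ and from $x^i_2$ to $y^i_{2T}$. In the \emph{second state} we use the arcs $x^i_j\to y^i_{j+1}$. Then one path visits $x^i_1,x^i_3,\dots,x^i_{2T-1}$ and ends at $y^i_{2T}$, while the other visits $x^i_2,x^i_4,\dots,x^i_{2T}$ and ends at $y^i_1$. So changing the state exchanges the final vertices of the two paths.

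Put every switch in its first state. We obtain disjoint directed paths $R_1,\dots,R_w$, where $R_i$ runs from $v_i^-$ to $v_i^+$, which cover all of $Z$ except for the cycles set aside. One path of the $i$-th switch lies on $R_i$ and the other on $R_{i-1}$.

\medskip\noindent\emph{Covering the remaining vertices.}
By the first fact, a random partition of $V\sm Z$ into sets $V_1,\dots,V_r$ of size $w$ has all of its parts good with positive probability. By the second fact, there are directed perfect matchings between consecutive sets of the sequence $V^+,V_1,\dots,V_r,V^-$. Together with $R_1,\dots,R_w$ they form disjoint directed cycles which cover all the vertices not set aside. Each of these cycles contains some $R_i$.

Now go through the switches in turn. If the two paths of a switch currently lie on different cycles, change its state. This merges those two cycles into one and does not affect any other cycle. Once the $i$-th switch has been considered, the vertices of $R_{i-1}$ and $R_i$ lie on a common cycle, and they continue to do so. Hence we end with a single cycle, as required.
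\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $M$ and $P$ from Lemma~\ref{lem:mixer}. Since $M\in\cF$, there is an oriented $2$-factor $F'$ of $G$ with at most $k$ cycles which traverses each $e\in M$ from $a_e$ to $s_e$. Let $k_0\le k-1$ be the number of cycles of $F'$ with no edge in $M$. For $e\in M$, let $\sigma(e)$ be the next edge of $M$ along the cycle containing $e$ (possibly $e$ itself), so that $\sigma$ is a permutation of $M$. Deleting the edges of $M$ from $F'$ leaves $k_0$ cycles and, for each $e\in M$, a path $F_e$ from $s_e$ to $a_{\sigma(e)}$.

Let $P'(e,f)=P(\sigma(e),f)$. If $P'(e,f)>0$, then the last vertex of $F_e$ is adjacent in $G$ to the first vertex of $F_f$. In the notation of Section~\ref{sec:cycles} we have $T^{21}\le L^{736}$, so $L^{131}/d\le L^{-868}/k\le\kappa$ and $P'$ is a $(g,\kappa)$-mixer. By Lemma~\ref{lem:cycles}, its digraph can be covered by exactly $k-k_0$ disjoint directed cycles. Replacing each vertex $e$ by the path $F_e$ turns them into $k-k_0$ disjoint cycles of $G$. Together with the $k_0$ untouched cycles of $F'$, they form a $2$-factor of $G$ with exactly $k$ cycles.
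\end{proof}

\section{Concluding remarks and open problems}

For $2\le k\le n/2$, let $f(n,k)$ be the least integer such that every $n$-vertex Hamiltonian graph of minimum degree at least $f(n,k)$ has a $2$-factor with exactly $k$ cycles. The example from \cite{BJPS} is a cycle of length $n-k+1$ joined completely to an independent set of size $k-1$. Combined with Theorem~\ref{thm:main}, it shows that for large $n$
\[k+2\le f(n,k)\le\lceil k(\log n)^{1000}\rceil.\]
In particular $f(n,k)=k^{1+o(1)}$ whenever $k$ grows faster than every power of $\log n$.

The main remaining question, raised in \cite{DFM,BJPS}, is whether $f(n,k)$ is bounded by a function of $k$ alone. We do not know this even for $k=2$. More careful calculations would lower our exponent, but would not remove the logarithms. They enter through the union bounds, through the decomposition into expanders in Lemma~\ref{lem:model}, and through the length of the walks in Lemma~\ref{lem:connect}. Natural next steps would be to prove that $f(n,k)=O(k\log n)$, or to obtain a bound independent of $n$ for regular graphs.

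Finally, Section~\ref{sec:mixer} uses only two properties of $\cF$: it is closed under taking subsets, and it satisfies Observation~\ref{obs:many}. The argument may therefore be useful for other spanning structures which can be modified one edge at a time.

\end{document}
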